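# Exact likelihood in the coalescent with recombination: a one-sided plateau

Claude

*Autonomous unpublished manuscript*

**Abstract.** The history of a population is commonly inferred from a few long recombining sequences. The reference model is the coalescent with recombination, but its likelihood is intractable, and in practice it is replaced by Markov approximations along the sequence. We determine when the exact likelihood separates two histories at an exponential rate. Suppose that $L$ sites are generated under population size $N_0(t)$ and evaluated under $N(t)$. If $N\ge N_0$ at all times, the log-likelihood ratio is $o(L)$, however different the histories are. If $N\le N_0$ and the histories differ, it is at most $-cL$. When the sites have known mutation rates drawn from a law with infinite support, the first case is the only one in which the ratio is sublinear. Thus, for a population of constant size, the limiting log-likelihood per site is maximal on the whole half-line $[N_0,\infty)$, and finite-state Markov approximations underestimate the likelihood of larger sizes by an exponential factor. The reason is that coalescence can be accelerated along an entire chromosome at subexponential cost, whereas slowing it down has exponential cost.

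## 1. Introduction

Recombination gives different parts of a chromosome different genealogies. A few genomes therefore contain a great many gene trees, and these record how the size of the population has changed. The trees are dependent, and the evidence they carry is determined by their joint law.

This law was introduced by Hudson [6]. Griffiths and Marjoram [5] studied likelihood inference by means of the associated ancestral recombination graph (ARG). Wiuf and Hein [21] generated the graph by moving along the sequence, and Chen, Ma and Wang [2] proved that a spatial construction and the back-in-time construction give the same distribution on ARGs. An exact spatial construction must remember the whole graph built so far. Truncating this memory leads to SMC, SMC′ and MaCS (cf. [12, 11, 1]). Discretizing time as well leads to the hidden Markov models behind PSMC and ARGweaver (cf. [10, 15]).

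The evidence for these approximations is mostly local. Wilton, Carmi and Hobolth [18] found SMC′ very accurate for pairs of loci. Depperschmidt, Pardoux and Pfaffelhuber [3] proved a mixing bound for the exact trees at two distant loci, and Terhorst [17] obtained sharp forgetting rates for pairwise SMC and SMC′. On the statistical side, consistency results are available for composite likelihoods [4, 19], and testing errors have been studied for independent loci and sequentially Markov models [8]. To our knowledge, the exponential order of the exact likelihood ratio for a long sequence has not been determined. Experience with hidden Markov models suggests that every wrong history loses a positive amount of log-likelihood per site.

In this paper we show that this is false, and we identify the exceptions. Write $p^L_N$ for the exact law of the data at $L$ sites. For constant population sizes, our main result (Theorem 4) gives
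$$
\frac1L\,\mathrm{KL}\bigl(p^L_{N_0}\,\big\|\,p^L_N\bigr)\longrightarrow0
\qquad\Longleftrightarrow\qquad N\ge N_0 .
$$
It holds for every sample size $n\geq 2$ and all positive mutation and recombination rates, and it extends to time-dependent sizes. The plateau is produced by the long-range links that the approximations discard. Because of these links, $L$ sites have only $O(L/\log L)$ ancestors, and forcing the ancestors through a bottleneck costs $e^{-o(L)}$. The main work is to show that many small bottlenecks imitate a smaller population well enough to reproduce its likelihood, and that no comparable mechanism imitates a larger one.

Section 2 describes the model and bounds the number and size of its lineages. Section 3 contains the main results: an approximation of the local trees by independent segments (Section 3.1), the costs of speeding up and slowing down coalescence (Sections 3.2 and 3.3), and the theorem on the likelihood (Section 3.4). The proofs and the lemmas they require are collected in Section 4.

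## 2. Preparation: The back-in-time model on a long sequence

### 2.1. Markov jump process

Fix $n\ge2$. We observe $n$ sequences at equally spaced sites, indexed by integers, and choose the unit of time so that the recombination rate between neighbouring sites is $1$. A *history* is a measurable function $\lambda:[0,\infty)\to[\lambda_-,\lambda_+]$, where $0<\lambda_-\le\lambda_+<\infty$. It is the coalescence rate, and is inversely proportional to the population size.

A *particle* $(j,a)$ is site $j$ of sequence $a$. The state $X(t)$ is a partition of the particles, whose *blocks* are the ancestral lineages at time $t$ in the past. Initially the blocks are the $n$ sequences. There are two kinds of transition.

* Each pair of blocks *merges* at rate $\lambda(t)$.
* Each block is *cut* at each gap $(j,j+1)$ at rate $1$, into its left and right parts. A cut with an empty part has no effect.

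The particles at site $j$ trace out the local tree $\mathcal T_j$. We denote the law by $P_\lambda$ and the filtration by $(\mathcal F_t)$. For a set $S$ of particles or sites, $X_S$ is the restricted process. The following properties are read off the rates. The second is the spatial construction of [21, 2].

**(R1)** $X_S$ is a Markov process with the same rules, also with respect to $(\mathcal F_t)$. In particular, $(\mathcal T_j)_{j\in\mathbb Z}$ is a well-defined stationary sequence.

**(R2)** Suppose that $S'$ lies weakly to the right of $S$. Given the whole path of $X_S$, the process $X_{S\cup S'}$ is Markov. Each jump of $X_S$ has a unique extension, and the transitions invisible in $X_S$ keep their rates.

In (R2), call a particle $y\in S'$ *attached* if its block meets $S$, and *free* otherwise. A free block attaches to each block of $X_S$ at rate $\lambda(t)$. An attached particle follows the mergers of $X_S$, takes the right part at its cuts, and becomes free at a rate at least its distance $d$ from $S$. Hence, if $S$ has at most $p$ particles and $d\geq1$,
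$$
P_\lambda(y\text{ is attached at time }t\mid X_S)\le e^{-dt}+\lambda_+p/d. \tag{2.1}
$$

### 2.2. Sequence data

Let the mutation rates $\theta_j$ be i.i.d., independent of the trees, with a law supported in a compact subset of $(0,\infty)$. They are regarded as known, and they may be constant. Mutations fall on $\mathcal T_j$ at rate $\theta_j$. The allele at the root, and the allele after each mutation, are drawn independently from a fixed positive distribution on a finite alphabet with at least two letters.

The observation $Y_j$ consists of $\theta_j$ and the $n$ sampled alleles. Write $p^L_\lambda$ for the law of $Y=(Y_1,\dots,Y_L)$, and also for its likelihood.

We use $\mathrm{KL}$, $H$ and $I$ for relative entropy, entropy and mutual information. Constants $c,C>0$ may change from line to line. An event is *negligible* in a large parameter if its probability decays faster than every power of that parameter.

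### 2.3. Number and size of the lineages

**Proposition 1.** (i) *Whatever the state at time $t-w^{-1/2}$, at most $Cw/\log w$ blocks of $X(t)$ meet a given interval of $w$ sites, outside an event negligible in $w$.*

(ii) *On an interval of $\ell^2$ sites, at any given time $t\ge(\log\ell)^{-3}$, every block has at most $(\log \ell)^5$ particles, outside an event negligible in $\ell$.*

The order $w/\log w$ was predicted, in equilibrium, by Wiuf and Hein [20]. The logarithmic size of an equilibrium block was established by Lambert, Miró Pina and Schertzer [9]. We prove the uniform bounds stated here in Section 4.1.

## 3. Main results: Likelihood of a long sequence

### 3.1. Approximation by independent segments

Let $T\geq 2$ be an integer and $\delta=1/T$. The *skeleton* of site $j$ is the list of partitions of its $n$ particles at the times $\delta,2\delta,\dots,T$. Independently for each $j$, let $Z_j$ be the skeleton with probability $1-\delta$, and a uniformly chosen possible skeleton otherwise. Write $\mathsf P_\lambda$ for the law of $(Z_j)$ and $\mathsf P^L_\lambda$ for its marginal on $L$ sites.

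For two laws on words of the same length, $\bar d$ is the least expected fraction of disagreeing letters under a coupling. For stationary laws, $\bar d$ is the supremum of this distance over all lengths.

**Theorem 1.** *For all large $\ell$ and all $m\ge1$,*
$$
\bar d\bigl(\mathsf P_\lambda^{m\ell},(\mathsf P_\lambda^\ell)^{\otimes m}\bigr)\le C/\log\log\ell .
$$

The proof is in Section 4.2. In the language of ergodic theory, $\mathsf P_\lambda$ is almost block independent. Every such finite-alphabet process is finitely determined, by results of Ornstein and Shields (see [16], Sections IV.1 and IV.2). This means the following.

**(FD)** If the finite-dimensional distributions and the entropy rates of a sequence of stationary ergodic laws converge to those of $\mathsf P_\lambda$, then the sequence converges to $\mathsf P_\lambda$ in $\bar d$.

### 3.2. Speeding up coalescence

Suppose that $\lambda\le\lambda_0$. Let $x>0$ be small and $0<h\le x^3$. Let $t_i$ be the first time at which $\int_0^{t_i}(\lambda_0-\lambda)=ix^2$. Retain the $t_i<T$ that are farther than $x^3$ from every multiple of $\delta$.

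Define a law $Q^{x,h}$ by modifying $P_\lambda$ as follows. At each retained $t_i$ there is a *burst*: every block is marked independently with probability $x$, and the marked blocks merge into one, as in a multiple-merger coalescent [13]. During $(t_i,t_i+h]$ the process pauses. Property (R1) remains valid. Let $\mathsf Q^{x,h}$ be the resulting law of $(Z_j)$.

**Theorem 2.** *As $x\to0$, we have $\bar d(\mathsf Q^{x,h},\mathsf P_{\lambda_0})\to0$, uniformly in $h\le x^3$.*

Section 4.3 contains the proof. The next proposition says that $P_\lambda$ can carry out the bursts by itself.

**Proposition 2.** *Take $x=(\log L)^{-1/4}$ and $h=1/L$. There is a law $\widetilde Q$ for the process on $L$ sites such that $\widetilde Q\le e^{o(L)}P_\lambda$, and such that the laws of the skeleton sequence under $\widetilde Q$ and $Q^{x,h}$ differ by $o(1)$ in total variation. Under $\widetilde Q$, the probability of a coalescence at a given site by time $u$ is at most $n^2\lambda_+u$.*

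We prove this in Section 4.4.

### 3.3. Slowing down coalescence

Let $\xi_j$ be the coalescence time of the particles $(j,1)$ and $(j,2)$.

**Theorem 3.** *For $0\le a<b$ and $\varepsilon>0$, there is $c>0$ such that, for large $L$,*
$$
P_\lambda\Bigl(\#\{j\le L:\xi_j>b\}\ge e^{-\int_a^b\lambda}\,\#\{j\le L:\xi_j>a\}+\varepsilon L\Bigr)\le e^{-cL}.
$$

The proof is given in Section 4.5. By Section 3.2, there is no such bound for deviations in the opposite direction.

### 3.4. The likelihood surface

We come to the main theorem.

**Theorem 4.** *Let $Y$ be generated under the history $\lambda_0$, and let $\lambda$ be another history.*

(i) *If $\lambda\le\lambda_0$ almost everywhere, then $\mathrm{KL}(p^L_{\lambda_0}\|p^L_\lambda)=o(L)$, and*
$$
\frac1L\log\frac{p^L_\lambda(Y)}{p^L_{\lambda_0}(Y)}\longrightarrow0\quad\text{in mean.}
$$

(ii) *Suppose that $\lambda>\lambda_0$ on a set of positive measure. Suppose also that either $\lambda\ge\lambda_0$ almost everywhere, or the law of $\theta_j$ has infinite support. Then there is $c>0$ such that $\mathrm{KL}(p^L_{\lambda_0}\|p^L_\lambda)\ge cL$ for large $L$, and $p^L_\lambda(Y)\le e^{-cL}p^L_{\lambda_0}(Y)$ with probability tending to one.*

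For constant population sizes the two cases are exhaustive under every mutation-rate law. If that law has infinite support, they are exhaustive for arbitrary histories.

**Corollary 1.** *Let $\lambda\le\lambda_0$.*

(i) *If $\liminf p^L_{\lambda_0}(A_L)>0$, then $p^L_\lambda(A_L)=e^{-o(L)}$. Thus a test of $\lambda$ whose power at $\lambda_0$ stays bounded away from zero cannot have exponentially small size.*

(ii) *Let $q^L$ be the likelihood of a stationary hidden Markov model with a finite irreducible hidden chain. If its one-site law differs from $p^1_{\lambda_0}$, then, for some $c>0$, $p^L_\lambda(Y)\ge e^{cL}q^L(Y)$ with $p^L_{\lambda_0}$-probability tending to one.*

Part (ii) applies to any such approximation of $p_\lambda$ that is accurate enough to distinguish the heterozygosities of $\lambda$ and $\lambda_0$, whatever its fixed amount of memory. Both results are proved in Section 4.6.

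**Remark.** Theorem 4(i) does not say that maximum likelihood is inconsistent, because a sublinear log-likelihood ratio can still diverge. Our error terms also decay very slowly, and we make no claim about the size of the effect at a particular chromosome length.

## 4. Proofs and technical lemmas

### 4.1. Proof of Proposition 1

(i) We may enlarge $w$ to a power of two. Consider two adjacent dyadic subintervals of length $v\ge w^{1/2}$. Let $K_1,K_2$ count the blocks meeting each of them, and let $V$ count those meeting both. Fix an integer $a\in[v/\log w,nv]$ and put $j_0=c_1a^2/v$, with $c_1$ small. We claim that
$$
\{\min(K_1,K_2)\ge a\text{ and }V<j_0\text{ at time }t\}\quad\text{is negligible.} \tag{4.1}
$$

Work on the time interval $[t-1/(8v),t]$. The count $K_i$ increases by one at rate at most $vK_i$. By a Poisson bound, it climbs from below $a/2$ to $a$ with probability at most $e^{-ca}$. We may therefore kill the process when $\min(K_1,K_2)<a/2$.

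Before killing, and while $V\le2j_0$, the count $V$ increases at rate $\lambda(K_1-V)(K_2-V)\ge\lambda_-a^2/16$. It decreases at rate at most $CvV$, which is at most half as large. So $(3/4)^V$ has drift at most
$$-ca^2(3/4)^V+Cv^2(3/4)^{2j_0},$$
with $c$ independent of $c_1$. Integration and Markov's inequality give (4.1).

Exclude the events (4.1) for all $a$ and all such pairs of intervals. Let $\kappa_v v$ be the largest number of blocks meeting a dyadic interval of length $v$. The union of two adjacent intervals meets $K_1+K_2-V$ blocks. Take $a=\lceil\kappa_vv/2\rceil$ and distinguish whether $\min(K_1,K_2)\ge a$. This gives $\kappa_{2v}\le\kappa_v-c\kappa_v^2$ whenever $\kappa_v\ge2/\log w$. Since always $\kappa_{2v}\le\kappa_v\le n$, iteration gives $\kappa_w\le C/\log w$.

(ii) Put $k=\log\ell$ and $p=\lceil k\rceil$. Expose $p$ particles from left to right, apply (2.1) at each step, and sum over their positions. We obtain
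$$
E\sum_{A\in X(t)}\binom{|A|}{p}\le n\ell^2\bigl(C(t^{-1}+pk)\bigr)^{p-1}\le n\ell^2(Ck^3)^p .
$$
A block with more than $k^5$ particles contributes at least $(k^5/p)^p$. Markov's inequality completes the proof. ∎

### 4.2. Proof of Theorem 1

In this subsection and the next, put
$$
k=\log\ell,\qquad t_0=k^{-3},\qquad \varepsilon=(\log k)^{-3},\qquad q=(\log k)^{-1/2},
$$
with $\ell$ large enough that $t_0<\delta$. A *window* is a finite set of sites. If $A$ is a block of $X_J(t)$ for a window $J$, then $\bar A$ denotes the block of $X(t)$ containing it.

We first show that two given lineages of one window rarely both reach another window.

**Lemma 1.** *Let $\ell^{1/2}\le w\le\ell$. Suppose that $J$ and $J'$ lie in intervals of at most $w$ sites, at distance $d\ge\varepsilon w$, and let $t\in[t_0,T]$. Outside an event negligible in $\ell$, all distinct blocks $A,B$ of $X_J(t)$ and all particles $y,y'$ of $J'$ satisfy*
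$$
P_\lambda(\bar A\text{ and }\bar B\text{ both meet }J'\mid X_J)\le \frac{C\log^2(1+w/d)}{\log k}+\ell^{-20}, \tag{4.2}
$$
$$
P_\lambda(y\in\bar A,\ y'\in\bar B\mid X_J)\le k^2/d^2+\ell^{-20}. \tag{4.3}
$$

*Proof.* By reflection, assume that $J'$ is on the right. Follow a block of $X_J$ through mergers, taking the right part at each cut. Let $N_A(u)$ be the number of blocks at time $t-u$ that lead to $A$ in this way.

The lines started at a fixed time form a Kingman coalescent with rate $\lambda$. By Proposition 1(i), we may assume that there are $K\le Cw/k$ of them. Put $u_0=k^{1/2}/w$ and $n_0=\lceil k/\sqrt{\log k}\rceil$. The probability that some $n_0$ lines unite within time $u_0$ is at most
$$
\binom K{n_0}\frac{(\lambda_+u_0)^{n_0-1}}{(n_0-1)!}\prod_{i=2}^{n_0}\binom i2\le K(\lambda_+Ku_0)^{n_0-1},
$$
which is negligible. Compose over time intervals of length at most $u_0$. For each $u\le t_0/2$, outside a negligible event, we get
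$$
N_A(u)\le n_0^{1+u/u_0}\le n_0e^{du/2}\quad\text{for all }A. \tag{4.4}
$$

Order the particles of $J'$ from left to right, breaking ties in a fixed way. Let $d_y$ be the distance from $y$ to $J$. Apply Proposition 1(i) to the initial portions, of length at least $w^{1/2}$, of the interval containing $J'$. Outside a negligible event, the first particles $y$ of the blocks of $X_{J'}(t-u)$ satisfy
$$
\sum_ye^{-ud_y}\le F(u):=e^{-du}\Bigl(Cw^{1/2}+\frac Ck\int_0^we^{-uv}\,dv\Bigr). \tag{4.5}
$$

All rates are polynomially bounded in $\ell$. By Fubini's theorem, an attachment at a lag $u$ for which (4.4) or (4.5) fails is a negligible event. So is the event that some particle stays attached throughout $[t-t_0/2,t]$. By Markov's inequality, these events account for the terms $\ell^{-20}$.

If $\bar A$ and $\bar B$ meet $J'$, let $y,y'$ be their first particles in $J'$, and let $t-u,t-u'$ be the last attachment times of these particles. At its attachment, $y$ was first in its free block, since a cut separating it from an earlier particle would have freed it. The same holds for $y'$. While both stay attached they are in different blocks, because otherwise they would remain together. Their detachment rates therefore add.

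By (R2), the remaining probability in (4.2) is at most
$$
\Bigl(\lambda_+\int_0^\infty n_0e^{du/2}F(u)\,du\Bigr)^2
\le Cn_0^2\Bigl(\frac{w^{1/2}}d+\frac{\log(1+w/d)}k\Bigr)^2 .
$$
This gives (4.2). For (4.3), use the same argument for the specified particles, with $e^{-du}$ in place of $F(u)$. ∎

Next we assign an amount of information to each transition. Let $\mu_J$ be the law of $Z_J=(Z_j)_{j\in J}$ given $\mathcal F_t$. By (R1), it depends only on the past of $X_J$. For a transition $\tau$ possible at time $t$, let $\mu_J^\tau$ be its value after $\tau$. Define
$$
c_J(\tau)=\mathrm{KL}(\mu_J^\tau\|\mu_J),\qquad
\langle f\rangle=E\int_{t_0}^T\sum_\tau\operatorname{rate}(\tau)f(\tau)\,dt .
$$
The noise in $Z$ gives $c_J\le C|J|$. We say that $\tau$ *affects* $J$ if it changes $X_J$. Otherwise $c_J(\tau)=0$.

The process $\mu_J$ is a compensated jump martingale. The change-of-variables formula for $\sum_z\mu_J(z)\log\mu_J(z)$ gives
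$$
\langle c_J\rangle=H(Z_J\mid\mathcal F_{t_0})-H(Z_J\mid\mathcal F_T)\le C|J|. \tag{4.6}
$$
The first entropy is subadditive in $J$ and the second is additive. Hence $\langle c_J\rangle$ is subadditive.

*Proof of Theorem 1.* We shall show that
$$
\bar d\bigl(\mathsf P_\lambda^{\ell^2},(\mathsf P_\lambda^\ell)^{\otimes\ell}\bigr)\le C(\log\log\ell)^{-2}. \tag{4.7}
$$
Summing along $\ell,\ell^2,\ell^4,\dots$ then proves the theorem for arbitrarily large values of $m$. Cutting these long couplings into pieces proves it for every $m$.

*Step 1: a hierarchy of windows.* Put $r=\lceil\log k\rceil$, $w_r=\ell$ and $w_{i-1}=\lfloor w_i/k^{40}\rfloor$. Then $w_0\ge\ell^{1/2}$. Divide $\ell^2$ sites into cells of level $r$ and length $\ell$. From each cell of level $i$ delete the last $\lceil\varepsilon w_i\rceil$ sites. If $i\ge1$, divide the rest into cells of level $i-1$ and length $w_{i-1}$, deleting the remainder.

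The total deleted fraction is $O((\log k)^{-2})$, so we may disregard the deleted sites. A window of level $i$ is the set of retained sites in a cell of level $i$. Its *children* are the windows of level $i-1$ that it contains.

*Step 2: little information is shared.* With $J$ ranging over level $i$, define
$$
\Gamma_i=\Bigl\langle\sum_Jc_J-\max_Jc_J\Bigr\rangle,\qquad
U_i=\sum_J\bigl\langle c_J\mathbf 1\{\tau\text{ affects no child of }J\}\bigr\rangle .
$$
Relative entropy decreases under projection, so
$$
c_J\ge c_J\mathbf 1\{\tau\text{ affects no child of }J\}+\max_{J'\text{ child of }J}c_{J'} .
$$
Together with subadditivity, this gives $U_i\le\Gamma_{i-1}$.

Only transitions affecting at least two windows contribute to $\Gamma_i$, and these are mergers. If such a merger affects a child of some window $J'$, we bound its contribution by $\sum_{J\ne J'}c_J$. Otherwise we bound it by $\sum_Jc_J$, all of whose terms occur in $U_i$.

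Now condition on $X_J$. By (4.2), the merger of two given blocks of $X_J$ affects another window with probability at most
$$
C\log^2(1/\varepsilon)/\log k\le q. \tag{4.8}
$$
By (4.3), it affects a child of another window with probability at most $Cw_iw_{i-1}k^2/(\varepsilon w_i)^2=o(k^{-37})$. Negligible events contribute $o(1)$, since the rates and the $c_J$ are polynomially bounded. Using (4.6), we obtain
$$
\Gamma_i\le qU_i+k^{-37}\ell^2\le q\Gamma_{i-1}+k^{-37}\ell^2 .
$$
As $\Gamma_0\le C\ell^2$ and $q^r\le k^{-37}$, it follows that
$$
\Gamma_r\le Ck^{-37}\ell^2. \tag{4.9}
$$

*Step 3: from information to transport.* From now on $J$ ranges over level $r$. Let $f$ be $1$-Lipschitz for the unnormalized Hamming distance, and put $\Phi_t=(\bigotimes_J\mu_J)(f)$. Then $E\Phi_T=Ef(Z)$. Since $\Phi$ is multilinear in the martingales $\mu_J$, we have $E\Phi_T-E\Phi_{t_0}=\langle R\rangle$. Here $R(\tau)$ is the jump of $\Phi$ minus the sum of the changes obtained by updating one factor at a time.

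Only mergers contribute. By Proposition 1(ii), we may assume that the merging blocks $A,B$ have at most $k^5$ particles. Then at most $k^5$ windows are affected. By (R1), $\mu_J^\tau$ and $\mu_J$ have the same marginal on the sites where $A$ has no particle. Their Hamming transport distance is therefore at most $k^5\|\mu_J^\tau-\mu_J\|_{\rm TV}$.

Telescoping expresses $R(\tau)$ as a sum of mixed second differences, one for each pair $J,J'$ of affected windows. By Pinsker's inequality, each is at most
$$
2k^5\|\mu_J^\tau-\mu_J\|_{\rm TV}\,\|\mu_{J'}^\tau-\mu_{J'}\|_{\rm TV}\le k^5\sqrt{c_Jc_{J'}}
$$
in absolute value. The smaller of $c_J,c_{J'}$ is at most $\sum c-\max c$. The Cauchy–Schwarz inequality, (4.6) and (4.9) now yield
$$
|Ef(Z)-E\Phi_{t_0}|\le k^{15}\sqrt{C\ell^2\Gamma_r}+o(1)\le C\ell^2k^{-3}. \tag{4.10}
$$

*Step 4: the initial period.* A *piece* is a maximal run of particles of one sequence in which no neighbours have been separated by time $t_0$. Suppose that the block of $y$ at time $t_0$ contains a piece other than that of $y$. Choose an endpoint $y'$ of that piece whose outer gap does not lie between $y$ and $y'$.

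If their distance is $d$, the probability that $y,y'$ are together after having been apart is at most $\lambda_+\min(t_0,1/d)$. The cuts of the block of $y'$ at the outer gap form a rate-one Poisson process. This process is independent of $X_{\{y,y'\}}$, because both are Markov in the common filtration and they have no common jumps. Summing over $y'$, and allowing for the ends of the sequence, shows that the block of $y$ contains a second piece with probability at most $Ct_0k$.

Give $(j,a)$ a clock that records the cuts of its block at the gap $(j,j+1)$ until the first coalescence at site $j$, and then continues independently. These clocks have rate one and no common jumps, so they are independent Poisson processes. Let $X^0$ be obtained by cutting the sequences wherever a clock has rung by time $t_0$.

A clock disagrees with the actual separation with probability $O(t_0^2)$. Except with probability $O(e^{-k})$, the block of $y$ in $X^0$ lies within distance $k/t_0$ of $y$. Hence $y$ has the same block in $X^0$ and in $X(t_0)$, except with probability $Ct_0k=Ck^{-2}$.

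By (R1), two starting states that agree outside $s$ sites give laws of $Z$ at transport distance at most $s$. The restrictions of $X^0$ to different windows are independent. Replacing $X(t_0)$ by $X^0$, and then changing back in each factor, gives
$$
\Bigl|E\Phi_{t_0}-\Bigl(\bigotimes_J\operatorname{Law}(Z_J)\Bigr)(f)\Bigr|\le C\ell^2k^{-2}.
$$
With (4.10) and Kantorovich duality, this proves (4.7). ∎

### 4.3. Proof of Theorem 2

Write $Q=Q^{x,h}$. Let $\sigma_x$ be the measure with density $\lambda(t)$ outside the pauses and an atom of mass $x^2$ at each burst. On $[0,T]$ it converges weakly to $\lambda_0(t)\,dt$.

On a fixed finite set of particles, the transition matrix of a burst is $\mathrm{Id}+x^2\mathcal C+O(x^3)$, where $\mathcal C$ generates pair mergers at rate one. The transition matrices of $Q$ on that set therefore converge uniformly to those of $P_{\lambda_0}$. We call this *local convergence*.

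By (FD), it remains to prove ergodicity and convergence of the entropy rate. We need two lemmas.

**Lemma 2.** *Take two sets of at most $p$ particles, lying in intervals at distance $d\geq1$. Let $V(t)$ count the blocks meeting both. At a burst time $t$,*
$$
E_QV(t-)\le pe^{-dt/2}+Cp^2/d. \tag{4.11}
$$
*For $p=2$,*
$$
\int_{t_0}^TQ(V(t-)=2)\,\sigma_x(dt)\le Cd^{-2}+Ce^{-dt_0/2}. \tag{4.12}
$$
*Moreover, $\mathsf Q^{x,h}$ is mixing, and so is the sequence of trees under $P_\lambda$.*

*Proof.* Delete the pauses from the time axis. This shortens each time by at most a factor of two, and the bursts remain $cx^2$ apart. Put
$$G_\pm(v)=\int_{\{u\le T:\ \pm(u-v)>0\}}e^{-d|u-v|}\,\sigma_x(du).$$
Then $G_\pm(v)\le C/d+x^2e^{-da_\pm(v)}$, where $a_\pm(v)$ is the distance to the nearest burst strictly on the indicated side. At a burst, $G_\pm\le C/d$. Elsewhere, $a_-+a_+\ge cx^2$. Expanding the product gives $\int G_-G_+\,d\sigma_x\le C/d^2$.

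Each block counted by $V$ is destroyed at rate at least $d$. A merger or burst increases $V$ by at most one, and these increases have compensator at most $p^2\sigma_x$. Thus $EV(t-)\le pe^{-dt}+p^2G_-(t)$. For $p=2$, decomposing at the last entrance to $\{V=2\}$ gives
$$
Q(V(t-)=2)\le e^{-dt}+4\int_{[0,t)}e^{-d(t-v)}EV(v-)\,\sigma_x(dv).
$$
These bounds imply (4.11) and (4.12).

The processes on the two sets can be coupled with independent copies until a merger or burst occurs on their union while $V>0$. For fixed $x$, the probability of this before time $T$ tends to zero as $d\to\infty$. This proves mixing. For the full trees, omit the bursts and then let $T\to\infty$. ∎

Fix $\ell$. Consider any finite number of consecutive intervals of $\ell$ sites, separated by gaps of $\lceil\varepsilon\ell\rceil$ sites. These are now our windows. Let $\mathcal Y_t$ be generated by the separate restrictions $X_J$ up to time $t$, so that links between windows are not recorded. Call a pair of blocks of $X_J$ *shared* if their extensions both meet one other window.

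At a burst time $t\ge t_0$, write $\mathcal Y=\mathcal Y_{t-}$, and let $\zeta$ list the states after the burst of all windows other than $J$. For distinct blocks $A,B$ of $X_J(t-)$, let $v_{AB}$ be the total variation distance between the law of $\zeta$ given $\mathcal Y$ and its law given, in addition, that $A$ and $B$ are marked.

**Lemma 3.** *We have $v_{AB}\le Q(A,B\text{ are shared}\mid\mathcal Y)+R$, where $R\geq 0$ and $ER\to0$ as $x\to0$. The convergence is uniform in $h$, the burst, $J$ and the number of windows.*

*Proof.* It suffices to treat the blocks of two fixed particles $y,y'$ of $J$, on the event that these blocks differ. Put
$$b=\lceil\exp(x^{-1/2})\rceil,\qquad M=2\log(1/x),\qquad\eta=M/b.$$
Choose an interval $\mathcal I$ that extends between $b$ and $2b$ sites on either side of $J$ and splits no window. Let $\hat A,\hat B$ be the traces on $\mathcal I$ of the blocks of $y,y'$.

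*The traces are constant during $[t-\eta,t)$ with probability $1-o(1)$.* There is no burst or pause in the preceding period of length $4b^{-1/2}$, so Proposition 1(i) applies. It bounds the expected number of blocks meeting $\mathcal I$ by $Cb/\log b$. A merger therefore changes $\hat A$ with probability $O(M/\log b)$.

The property that $\hat A$ extends more than $b/M^2$ to the right of $y$ is lost at rate at least $b/M^2$. It is acquired at expected rate at most $Cb/\log b$. Running this comparison for time $b^{-1/2}$ shows that its probability at time $t-\eta$ is $o(1)$. The same holds on the left. When neither occurs, a cut changes $\hat A$ with probability at most $2\eta b/M^2=o(1)$. The argument for $\hat B$ is identical.

*Removal of the direct effect.* Define $\tilde\zeta$ like $\zeta$, but treat the parts of $\hat A$ and $\hat B$ as unmarked. Without conditioning on the marks, $\tilde\zeta\ne\zeta$ has probability at most $2x$. With the conditioning, it requires that $A,B$ be shared, or that a third block be marked in a window meeting $\hat A\cup\hat B$. By (4.11), the latter has probability at most
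$$xn\ell\,E(|\hat A|+|\hat B|)=O(x\log b)=o(1).$$

*The remaining effect.* We show that forcing the mark of $y$ changes the law of $(\mathcal Y,\tilde\zeta)$ by $o(1)$, whether or not the mark of $y'$ is forced. Applying this to both particles proves the lemma.

Let $\mathcal E$ be the set of particles outside the trace $\hat A$ at time $t-\eta$. When that trace stays constant, $(\mathcal Y,\tilde\zeta)$ is a fixed function of $\mathcal F_{t-\eta}$, the subsequent path of $X_{\mathcal E}$, and the marks of its blocks.

Kill $y$ if its block ever contains a particle of $\mathcal E$ in $\mathcal I$. Given $\mathcal F_{t-\eta}$ and $X_{\mathcal E}$ up to time $s$, let $p_s(e)$ be the probability that $y$ is alive and attached to the block $e$. Let $p_s(0)$ be the probability that it is alive and free. Put $S_s=\sum_{e\ne0}p_s(e)^2$. The rates of $X_{\mathcal E}$ do not depend on $y$, so these weights evolve as follows.

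* Each block $e$ not meeting $\mathcal I$ gains weight at rate $\lambda p_s(0)$. Weights add at mergers, unless they are killed. The expected rate of increase of $S_s$ is at most $\lambda_+$.
* If $e$ lies on one side of $y$, its weight leaks to the free state at rate at least $b$.
* If the nearest particles of $e$ on the two sides of $y$ are at distances $d_1,d_2\ge b$, the intervening gap is cut at rate $d_1+d_2$. The weight is then divided in the ratio $d_2:d_1$. This decreases $S_s$ at mean rate $2d_1d_2(d_1+d_2)^{-1}p_s(e)^2\ge b\,p_s(e)^2$.

All other cuts pass the weight to one part. Therefore
$$ES_{t-}\le e^{-b\eta}+\lambda_+/b\le2x^2 .$$

Let $\omega_e$ be the mark indicator of $e$. Apart from the killed part, forcing the mark of $y$ multiplies the law of the marks by $p(0)+\sum_ep(e)\omega_e/x$. The block containing $y'$ has weight zero. The variance of this multiplier is at most $S_{t-}/x$, whose mean tends to zero. The killed part has mass $o(1)$ by the first step. ∎

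*Proof of Theorem 2.* Let $Z$ now list the variables in all the windows. We decompose $I(Z;\mathcal Y_T\mid\mathcal Y_{t_0})$ over time, as in (4.6), and compare it with the sum of the corresponding quantities for single windows. Write $c_J(A,B)$ for the information of the merger of $A$ and $B$, now computed under $Q$.

Between bursts, consider the martingale $\operatorname{Law}(Z\mid\mathcal Y_t)$. Its marginals are the $\mu_J$, so the information of each jump is at least $\max_Jc_J$. The loss relative to $\sum_Jc_J$ is therefore at most the sum of the $c_J$ belonging to shared pairs.

At a burst, let $O_J$ be the set of marked blocks of $X_J$ if there are at least two, and $\varnothing$ otherwise. The chain rule gives
$$
I(Z;(O_J)_J\mid\mathcal Y)\ge\sum_J\bigl[I(Z_J;O_J\mid\mathcal Y)-I(Z_J;\zeta\mid\mathcal Y)\bigr],
$$
where $\zeta$ depends on $J$ as above. We claim that, for fixed $\ell$,
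$$
I(Z_J;\zeta\mid\mathcal Y)\le x^2E\sum_{\{A,B\}}c_J(A,B)\,v_{AB}+O(x^3). \tag{4.13}
$$

Indeed, given $\mathcal Y$ and $\zeta$, the law of $Z_J$ is a mixture $\sum_O\pi_O\mu^O$, where $\mu^O$ is its law after the outcome $O$. The mutual information is at most the mean relative entropy of this mixture with respect to $\mu^\varnothing$. Put $e_O=(\pi_O-x^2)^+$ if $|O|=2$, and $e_O=\pi_O$ if $|O|\ge3$. Given $\mathcal Y$, their means are at most $x^2v_{AB}$ and $O(x^3)$, respectively.

With $e=\sum e_O$, write the mixture as $\sum e_O\mu^O+(1-e)\mu'$. Always $(1-e)\mathrm{KL}(\mu'\|\mu^\varnothing)=O(x^2)$. If $e\le1/2$, this term is $O(x^4)$, because $\mu'-\mu^\varnothing=O(x^2)$ and the probabilities of $\mu^\varnothing$ are bounded below. The event $e>1/2$ has probability $O(x^2)$. Convexity proves (4.13).

There are $O(x^{-2})$ bursts, and $H(Z\mid\mathcal Y_T)$ is additive over the windows. Lemma 3 and (4.13) therefore give
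$$
H_Q(Z)\ge\sum_J\bigl[H_Q(Z_J\mid\mathcal F_{t_0})-D_J-o(1)\bigr], \tag{4.14}
$$
where
$$
D_J=E_Q\int_{t_0}^T\sum_{\{A,B\}}c_J(A,B)\,\mathbf 1\{A,B\text{ are shared at }t-\}\,\sigma_x(dt).
$$

By (4.12) and $c_J\le C\ell$, the windows farther than $\ell^5$ from $J$ contribute $O(1)$ to $D_J$. The nearer windows form a fixed finite set. By local convergence, their contribution tends to its counterpart under $P_{\lambda_0}$, which is at most $Cq\ell$ by (4.6) and (4.8).

Local convergence also gives
$$
H_Q(Z_J\mid\mathcal F_{t_0})\to H_{P_{\lambda_0}}(Z_J\mid\mathcal F_{t_0})\ge H_{P_{\lambda_0}}(Z_J)-H_{P_{\lambda_0}}(X_J(t_0)).
$$
The state $X_J(t_0)$ has on average at most $n(1+t_0\ell)$ pieces, each described by $O(k)$ bits. Its entropy is thus $O(\ell/k^2)$.

Let the number of windows tend to infinity in (4.14), and then let $x\to0$. Writing $\operatorname{ent}$ for the entropy rate, we get
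$$
\liminf_{x\to0}\operatorname{ent}(\mathsf Q^{x,h})\ge\frac{\ell\operatorname{ent}(\mathsf P_{\lambda_0})-Cq\ell}{\ell+\lceil\varepsilon\ell\rceil}.
$$
Now let $\ell\to\infty$. The reverse inequality follows from local convergence, because an entropy rate is an infimum of normalized block entropies. All estimates are uniform in $h$, so Lemma 2 and (FD) complete the proof. ∎

### 4.4. Proof of Proposition 2

Start $P_\lambda$ with $K$ blocks on $L$ sites, and specify $j\ge1$ of them. As long as only mergers occur, the total jump rate is at most $CKL$. The probability that during time $h=1/L$ the specified blocks merge into one, and nothing else happens, is therefore at least
$$
e^{-CK}\frac{(\lambda_-h)^{j-1}}{(j-1)!}\prod_{i=2}^j\binom i2=e^{-CK}j!\,(\lambda_-h/2)^{j-1}.
$$
If $K\le CL/\log L$, this is at least $\exp(-CL\log\log L/\log L)$.

Modify $Q^{x,h}$ by carrying out each burst during its pause, according to $P_\lambda$ conditioned on the event just described. If no block is marked, condition on no jump. This does not change the skeletons.

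Let $\widetilde Q$ be the modified law conditioned on having at most $CL/\log L$ blocks before every burst. By Proposition 1(i), this event has probability $1-o(1)$. There are $O((\log L)^{1/2})$ bursts, so
$$
\frac{d\widetilde Q}{dP_\lambda}\le2\exp\Bigl(\frac{CL\log\log L}{(\log L)^{1/2}}\Bigr)=e^{o(L)} .
$$
The last assertion follows from $\sigma_x([0,u])\le\lambda_+u$ and a union bound over pairs. ∎

### 4.5. Proof of Theorem 3

The notation in this subsection is local. By (R1) we take $n=2$. We allow the cut rate per gap to be an integer $\rho\ge1$, which corresponds to retaining every $\rho$th site.

We use a Moran representation with $\mathsf N$ labels. For each ordered pair of labels, an *arrow* moves all particles from the first label to the second at rate $\lambda(t)/2$. For each label and each gap, a *mark* occurs at rate $\rho$. It moves the particles on that label which lie to the right of the gap to a uniformly chosen target label.

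For finitely many particles and bounded time, the partition by labels converges in total variation to $X$ as $\mathsf N\to\infty$. Indeed, the only discrepancy arises when a target is already occupied. It is therefore enough to prove bounds uniform in $\mathsf N$.

Conditioning on the arrows, and on the marks to the left of some site, fixes a flow of maps $\varphi_{s,t}$ on the labels. Particles farther to the right follow this flow between the remaining marks. The next lemma holds for every such flow. It says that a flow which sends many particles to a small set of labels must also produce a coalescence.

For a large power of two $g$, put
$$
\alpha=10^{-3},\quad w=\lfloor g^{0.6}\rfloor,\quad m=g^{0.6-\alpha},\quad\Delta=2g^{0.3},\quad\beta=2\alpha\log g,\quad h=\frac{4\beta}{\rho g}.
$$
Consider some of the sites in $W=(z,z+w]$, with arbitrary initial labels, and condition on the flow at site $z-g/4$. *Buffer marks* are those between $z-g/4$ and $z$. They have rate $\beta/h$ per label. *Internal marks* are those between $z$ and $z+w$. They have rate $\iota/h$ per label, where $\iota\le4\beta g^{-0.4}$.

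**Lemma 4.** *Let $\mathcal H$ be a set of at most $8\sqrt g$ labels, and let $\mathcal O$ be a set of at most $g$ unordered pairs of labels. Let $\mathcal A$ be the event that, at time $h$, none of the sites has coalesced and there are at least $m$ sites with the following properties:*

1. *their pairs of labels are distinct, and each label occurs in at most $\Delta$ of these pairs;*
2. *each of these pairs meets $\mathcal H$ or belongs to $\mathcal O$.*

*Then $P(\mathcal A)\le\exp(-g^{2\alpha})$ for $g$ larger than an absolute constant.*

*Proof.* Define a probability vector on the labels by
$$
\nu(e)=\frac1{h\mathsf N}\int_0^h\#\{i:\varphi_{s,h}(i)=e\}\,ds .
$$
Call $e$ *light* if $\nu(e)\le g^{-0.29}$. A particle *meets* a mark if it occupies the label of that mark when the mark occurs.

By Poisson bounds, except with probability $\exp(-g^{3\alpha})$, each particle meets at most $g^{4\alpha}$ marks, and at most $g^{0.22}$ internal marks are met in total. Let $\mathcal A'$ be the intersection of $\mathcal A$ with these two properties.

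The particles that meet an internal mark end on at most $2g^{0.22}$ labels, as one sees by considering the last such mark. Discard a site if one of its particles meets an internal mark or ends on a label that is not light. This removes at most $(2g^{0.22}+g^{0.29})\Delta=o(m)$ of the sites in the definition of $\mathcal A$. So on $\mathcal A'$ at least $m/2$ sites remain. Two remaining particles with different final labels have never shared a label.

*Case 1: $\sum_{e\text{ light}}\nu(e)^2\le g^{-0.54}$.* Let $p=\lceil g^{3\alpha}\rceil$. On $\mathcal A'$ there are at least $(m/4)^p$ ordered $p$-tuples of remaining sites with $2p$ different final labels.

Particles driven by the buffer marks move independently until two of them meet. A single such particle meets no buffer mark with probability $e^{-\beta}$. By considering its last mark, it meets one and ends at $e$ with probability at most $\beta\nu(e)$. By the Cauchy–Schwarz inequality, two independent particles end on light labels satisfying property 2 with probability at most
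$$
2g^{-2\alpha}+C\beta g^{0.25-0.27}+C\beta^2g^{0.5-0.54}\le3g^{-2\alpha}.
$$
Counting tuples gives $P(\mathcal A')\le(12wg^{-2\alpha}/m)^p\le\exp(-g^{3\alpha})$.

*Case 2: $\sum_{e\text{ light}}\nu(e)^2>g^{-0.54}$.* We use sprinkling. Put $\gamma=g^{-5\alpha}$. Independently, declare each buffer mark *spare* with probability $\gamma$, and each light label *chosen* with probability $\gamma$. Let
$$\mathcal R=\{(s,i):\varphi_{s,h}(i)\text{ is chosen}\}.$$
A *reduced path* is the path of a particle after all spare marks have been deleted.

Let $\mathcal B$ be the event that there are at least $m/4$ sites whose reduced paths avoid $\mathcal R$ and the internal marks, have not coalesced, and satisfy property 1. On $\mathcal A'$, each path consists of at most $g^{4\alpha}+1$ stretches of the flow. It meets a spare mark or $\mathcal R$ with conditional probability $O(g^{-\alpha})$. Hence
$$
P(\mathcal A')\le2P(\mathcal B,\text{ no site coalesces}). \tag{4.15}
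$$

Condition on everything except the spare marks outside $\mathcal R$. This determines $\mathcal B$. On $\mathcal B$, fix a set of sites as in its definition. Say that one of their particles is *sent to* a chosen label $e$ if its reduced path carries a spare mark, and the first such mark puts it on a path of the flow that meets no further mark and ends at $e$. The particle then really ends at $e$. The conditional probability of this event is the same for all these particles:
$$
\nu'(e)=\int_0^h\frac{\gamma\beta}he^{-\gamma\beta s/h}\,
\frac{\#\{i:\text{the flow from }(s,i)\text{ meets no mark and ends at }e\}}{\mathsf N}\,ds .
$$
Put $\nu'(e)=0$ if $e$ is not chosen.

The variables $\nu'(e)$ are independent, because different labels have disjoint basins under $\varphi$. For light $e$ they satisfy $\nu'(e)\le\nu(e)\le g^{-0.29}$ and
$$E\nu'(e)\ge\gamma^2\beta e^{-\gamma\beta-\beta-\iota}\nu(e)\ge g^{-12\alpha}\nu(e).$$
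Thus $s_2=\sum_e\nu'(e)^2$ has mean at least $g^{-0.564}$, and its terms are at most $g^{-0.58}$. By Chernoff's bound, $s_2\ge g^{-0.564}/2$ except with probability $\exp(-g^{0.016}/8)$.

Let $I_j$ indicate that both particles of site $j$ are sent to the same label. Conditionally, $EI_j=s_2$. Reduced paths with different final labels are disjoint. Joining two sites when they share a reduced final label therefore gives a dependency graph, of degree at most $2\Delta$. Adjacent sites share exactly one label, so $EI_iI_j\le s_2g^{-0.29}$ for them.

Suen's inequality, in the form given by Janson ([7], Theorem 3), states that
$$
P\Bigl(\sum I_j=0\Bigr)\le\exp\Bigl(-\min\Bigl\{\frac{\mu^2}{8\Delta_*},\frac\mu{6\delta_*},\frac\mu2\Bigr\}\Bigr).
$$
Here $\mu=\sum EI_j$, $\Delta_*$ is the sum of $EI_iI_j$ over the edges, and $\delta_*=\max_i\sum_{j\sim i}EI_j$. In our case $\mu\ge g^{0.035}/8$, $\Delta_*\le C\mu g^{0.01}$ and $\delta_*\le Cg^{0.01}$. The bound is $\exp(-cg^{0.025})$. Since $I_j=1$ forces a coalescence, (4.15) finishes the proof. ∎

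**Lemma 5.** *Given $a<b$ and $\eta>0$, there is $\rho$ with the following property. For every $k$, every $S\subset\{1,\dots,k\}$ and every state at time $a$, the event $\mathcal S$ that no site of $S$ has coalesced at time $b$ satisfies*
$$
P(\mathcal S)\le\exp\Bigl(-|S|\int_a^b\lambda+\eta k\Bigr).
$$

*Proof.* Shift time so that $a=0$, and keep only the particles at $S$. Let $R(t)$ count the sites whose unordered pair of blocks also occurs at an earlier site. Until the first coalescence, its rate is $\lambda(t)(|S|-R(t))$. Hence
$$E\bigl[\mathbf 1_{\mathcal S}e^{\int_0^b\lambda(|S|-R)}\bigr]\le1 .$$
For $0<\vartheta<1$ and $B=\lambda_+\vartheta/(1-\vartheta)$, Hölder's inequality gives
$$
P(\mathcal S)\,e^{\vartheta|S|\int_0^b\lambda}\le\bigl(E[\mathbf 1_{\mathcal S}e^{B\int_0^bR}]\bigr)^{1-\vartheta}.
$$
We may take $\vartheta$ close to one. It thus suffices to show, for any fixed $B$ and $\eta'>0$, that for large $\rho$
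$$
E\bigl[\mathbf 1_{\mathcal S}e^{B\int_0^bR}\bigr]\le e^{\eta'k}. \tag{4.16}
$$
We prove this in the Moran representation, with marks also placed on enough gaps to the left of site $1$.

Fix a large $g_0$. Call site $j$ *crowded* if one of its labels carries a particle from $[j-g_0,j)$. Call it *$g$-bad* if one of its labels carries at least $\sqrt g$ particles from $[j-g,j)$, or if its pair of labels occurs at a site of $[j-g,j)$. Let $R_0$ count the crowded sites. Let $R_g$ count the other sites for which $g$ is the least power of two at which they are bad. Then
$$R\le R_0+\sum_{g_0<g\le2k}R_g .$$

*Crowded sites.* Condition on the flow at site $j-1$ and on the paths at earlier sites. Consider a time interval of length $h_0\le1/(2B)$, with arbitrary starting labels at site $j$. Let $\kappa$ be the probability that this site has coalesced by the end of the interval.

Its two particles move independently until they meet. Take fully independent copies. After time $u$, each has as its law a point mass of weight $e^{-\rho u}$ plus a common sub-probability vector $\nu_u$, as one sees from the last mark. Therefore $\sum_e\nu_u(e)^2\le\kappa$. At most $2g_0$ labels cause crowding. For any $\epsilon>0$, the site is crowded at time $u$ with probability at most
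$$2\bigl(e^{-\rho u}+\sqrt{2g_0\kappa}\bigr)\le2\bigl(e^{-\rho u}+\epsilon+g_0\kappa/\epsilon\bigr).$$
Choose $h_0$ so that also $8Bg_0h_0\le\epsilon$. Using $e^v\le1+2v$ on $[0,1]$, we find that over this interval
$$
E\bigl[\mathbf 1\{\text{no coalescence}\}e^{2B\int\mathbf 1\{\text{crowded}\}}\bigr]
\le1-\kappa+8B(\rho^{-1}+\epsilon h_0)+\kappa .
$$
Iterating over time intervals and then over sites gives
$$
\log E\bigl[\mathbf 1_{\mathcal S}e^{2B\int_0^bR_0}\bigr]\le8Bk\,(b/h_0+1)(\rho^{-1}+\epsilon h_0). \tag{4.17}
$$

*Scale $g$.* Use the parameters of Lemma 4. Divide the sites into at most $2k/w$ windows $W=(z,z+w]$, and let $R_W$ be the contribution of $W$ to $R_g$. Divide the windows periodically into $N_g=\lceil g/w\rceil$ classes. All earlier windows in the class of $W$ lie to the left of $z-g/4$. Condition on the arrows and on the marks to the left of that site.

At a given time, let $\mathcal H$ consist of the labels carrying at least $\sqrt g/4$ particles from $(z-g,z-g/4]$. Let $\mathcal O$ consist of the pairs of labels at those sites. Both sets are determined by the conditioning and satisfy the size bounds of Lemma 4.

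The sites counted by $R_W$ are $g$-bad but not $(g/2)$-bad, so they satisfy property 2 of that lemma. They are not bad at the power of two in $[w,2w)$, so they satisfy property 1. Consequently, whatever the state a time $h$ earlier, the probability that $R_W\ge m$ with no coalescence in $W$ is at most $\exp(-g^{2\alpha})$.

Put $B_g=BN_gg^\alpha$. Then $B_ghw\le8B\beta g^\alpha$. If $g_0$ is large, independently of $\rho$, each step of length $h$ satisfies
$$
E\bigl[\mathbf 1\{\text{no coalescence in }W\}e^{B_ghR_W}\bigr]\le e^{B_ghm}+(e^{B_ghw}-1)e^{-g^{2\alpha}}\le e^{2B_ghm}.
$$
Write $\int_0^bR_W$ as the average over $u\in[0,h]$ of $h\sum_{i\geq0:\,u+ih\le b}R_W(u+ih)$. The term $i=0$ is at most $hw\le m$. By Jensen's inequality and the Markov property,
$$
E\bigl[\mathbf 1\{\text{no coalescence in }W\}e^{B_g\int_0^bR_W}\bigr]\le e^{B_gm(2b+1)}. \tag{4.18}
$$
These conditional bounds multiply over the windows of one class.

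Apply Hölder's inequality with weight $1/2$ for the crowded sites and weight $g^{-\alpha}/N_g$ for each class at scale $g$. The weights sum to at most one when $g_0$ is large. By (4.17) and (4.18), the logarithm of the left side of (4.16) is at most
$$
4Bk(b/h_0+1)(\rho^{-1}+\epsilon h_0)+4B(2b+1)k\sum_{g>g_0}g^{-\alpha},
$$
where the sum is over powers of two. Choose $g_0$ large, then $\epsilon$ small, then $h_0$, and finally $\rho$ large. This proves (4.16). ∎

*Proof of Theorem 3.* Take $\rho$ from Lemma 5 with $\eta=\varepsilon^2/4$. Divide the $L$ sites into $\rho$ residue classes. Each has at most $k=\lceil L/\rho\rceil$ sites and evolves with cut rate $\rho$.

Fix a class and condition on $\mathcal F_a$. Let $S$ be its set of uncoalesced sites, let $V$ count those still uncoalesced at time $b$, and put $p=e^{-\int_a^b\lambda}$. Expanding over subsets and applying Lemma 5 to each gives, for $s>0$,
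$$
Ee^{sV}=\sum_{A\subset S}(e^s-1)^{|A|}P(\xi_j>b\text{ for all }j\in A)\le e^{\eta k}\bigl(1+(e^s-1)p\bigr)^{|S|}.
$$
Hoeffding's bound on the binomial generating function now yields $P(V\ge p|S|+\varepsilon k/2)\le e^{-\varepsilon^2k/4}$. A union bound over the classes completes the proof. ∎

### 4.6. Proofs of Theorem 4 and Corollary 1

*Proof of Theorem 4(i).* We pass from a coupling to a relative entropy bound through the mutation noise, a device familiar in information theory (cf. [14]).

Fix $\delta$. By Theorem 2 and Proposition 2, we can couple trees $(\mathcal T_j)$ from $P_{\lambda_0}$ with trees $(\widetilde{\mathcal T}_j)$ from $\widetilde Q$ so that the expected fraction of sites with different skeletons is at most $2\delta+o(1)$. The term $2\delta$ accounts for the noise in $Z$.

Let $\mathsf W_{\mathcal T}$ be the law of one observation given the tree $\mathcal T$, and let $\tilde q$ be the law of the data under $\widetilde Q$. Since $\tilde q\le e^{o(L)}p_\lambda^L$, joint convexity gives
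$$
\mathrm{KL}(p^L_{\lambda_0}\|p^L_\lambda)\le\mathrm{KL}(p^L_{\lambda_0}\|\tilde q)+o(L)\le\sum_{j=1}^LE\,\mathrm{KL}(\mathsf W_{\mathcal T_j}\|\mathsf W_{\widetilde{\mathcal T}_j})+o(L). \tag{4.19}
$$

The constants in the rest of this argument do not depend on $\delta$. If a tree has no coalescence before time $u\le1$, every allele pattern has probability at least $(cu)^n$, because each leaf can mutate separately. By the last assertion of Proposition 2, the relative entropies in the sum (4.19) have bounded second moments.

Let $\delta\le u\le1$. Suppose that the two skeletons at a site agree, and that all coalescences of $\mathcal T_j$ lie in $[2u,T]$. The two trees then differ only within at most $n-1$ time intervals of length $\delta$. Their observation laws are within $C\delta$ in total variation. Bounding relative entropy by the chi-square divergence, this site contributes at most $C\delta^2u^{-n}$.

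The other sites form an expected fraction at most $C(\delta+u+e^{-\lambda_-/\delta})+o(1)$. By the Cauchy–Schwarz inequality,
$$
\limsup_{L\to\infty}\frac1L\mathrm{KL}(p^L_{\lambda_0}\|p^L_\lambda)\le C\delta^2u^{-n}+C\bigl(\delta+u+e^{-\lambda_-/\delta}\bigr)^{1/2}.
$$
Let $\delta\to0$ and then $u\to0$. Finally, the positive part of $\log(p^L_\lambda/p^L_{\lambda_0})$ has mean at most one under $p^L_{\lambda_0}$. This gives convergence in mean. ∎

*Proof of Theorem 4(ii).* Put
$$\psi_{a,b}(\xi)=\mathbf 1\{\xi>b\}-e^{-\int_a^b\lambda}\,\mathbf 1\{\xi>a\}.$$
We find a bounded statistic $\phi$, and a finite nonnegative combination $\psi$ of these functions, such that
$$
E[\phi(Y_j)\mid\mathcal T_j]\le\psi(\xi_j),\qquad E_{\lambda_0}\phi(Y_j)>0. \tag{4.20}
$$
Let $D_j$ indicate that the first two sequences differ at site $j$. Given $\mathcal T_j$ and $\theta_j$, its mean is a fixed positive multiple of $1-e^{-2\theta_j\xi_j}$.

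Suppose first that $\lambda\ge\lambda_0$. The function $f(\xi)=E[D_j\mid\xi_j=\xi]$ is bounded, continuous and strictly increasing, so $E_{\lambda_0}f>E_\lambda f$. Choose an increasing left-continuous step function $\bar f\ge f$, with finitely many steps, such that $E_\lambda\bar f<E_{\lambda_0}f$. Then $\psi=\bar f-E_\lambda\bar f$ is a nonnegative combination of functions $\psi_{0,b}$. The statistic $\phi=D_j-E_\lambda\bar f$ satisfies (4.20).

Suppose instead that the mutation-rate law has infinite support $\Theta$. Choose $a<b$ with $\int_a^b(\lambda-\lambda_0)>0$, and take $\psi=\psi_{a,b}$. Then $E_{\lambda_0}\psi>0$. Since $\xi_j$ has a density, $\psi$ has a continuous minorant on $[0,\infty]$ with positive mean.

The functions $1$ and $e^{-2\theta\xi}$, $\theta\in\Theta$, span a dense subspace of $C[0,\infty]$. Indeed, a signed measure annihilating them has a Laplace transform whose zeros accumulate in $(0,\infty)$, and so it vanishes. Each of these functions is a uniform limit of conditional means of bounded statistics, obtained by restricting $\theta_j$ to a small neighbourhood of $\theta$. Approximating the minorant and subtracting a small constant gives (4.20).

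Let $A_L$ be the event that $\sum_{j\le L}\phi(Y_j)\ge\frac L2E_{\lambda_0}\phi$. By Lemma 2 and the ergodic theorem, $p^L_{\lambda_0}(A_L)\to1$. By Theorem 3, and Hoeffding's inequality given the trees, $p^L_\lambda(A_L)\le e^{-2cL}$ for some $c>0$ and large $L$. Therefore
$$
p^L_{\lambda_0}\bigl(p^L_\lambda\ge e^{-cL}p^L_{\lambda_0}\bigr)\le p^L_{\lambda_0}(A_L^c)+e^{cL}p^L_\lambda(A_L)\to0. \tag{4.21}
$$
The bound on the relative entropy follows from the data-processing inequality
$$
\mathrm{KL}(p^L_{\lambda_0}\|p^L_\lambda)\ge p^L_{\lambda_0}(A_L)\log\frac1{p^L_\lambda(A_L)}-\log2. \tag{4.22}
$$
∎

*Proof of Corollary 1.* Inequality (4.22) holds for every event, so part (i) follows from Theorem 4(i).

For part (ii), choose a bounded one-site statistic whose means under $q^1$ and $p^1_{\lambda_0}$ differ. Its average concentrates exponentially under a finite irreducible hidden Markov model. The argument for (4.21) then gives $q^L(Y)\le e^{-2cL}p^L_{\lambda_0}(Y)$ with probability tending to one, for some $c>0$. Combining this with Theorem 4(i) completes the proof. ∎
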